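\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\HH{{\mathbb H}}
\def\eps{\varepsilon}\def\1{{\bf 1}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill$\Box$\bigskip}}

\begin{document}
\title{\bf A characterization of the relative Fatou theorem for subordinate Brownian motions and unimodal L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pure-jump isotropic unimodal L\'evy processes for which the relative Fatou theorem is true, under a condition on large jumps that holds whenever the process is a subordinate Brownian motion with a complete Bernstein Laplace exponent. The theorem holds in all bounded Lipschitz domains if and only if it holds in all bounded open sets. This happens exactly when the L\'evy density is doubling near the origin and the characteristic exponent has upper scaling index less than $2$. No lower scaling is needed, so geometric stable processes are covered. The theorem also fails in some Lipschitz domain for $\Delta+\Delta^{\alpha/2}$, $1\le\alpha<2$, although it holds for each of the two summands.
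\end{abstract}

\section{Introduction}

L\'evy processes with jumps are basic models in probability, and their generators are the simplest integro-differential operators. Their potential theory was developed first for stable processes, and then for processes whose characteristic exponent behaves like a power. It is often unclear which of the assumptions made along the way are needed. We answer this question for the relative Fatou theorem.

Let $d\ge2$ and let $X$ be an isotropic unimodal L\'evy process in $\R^d$. Its characteristic exponent is
$$\Phi(\xi)=\sigma^2|\xi|^2+\int_{\R^d}(1-\cos\xi\cdot y)\,j(|y|)\,dy,$$
where $j$ is nonincreasing. The main examples are subordinate Brownian motions, for which $\Phi(\xi)=\phi(|\xi|^2)$ with a Bernstein function $\phi$. We use Pruitt's functions
$$K(r)=\frac{\sigma^2d}{r^2}+\int_{|y|<r}\frac{|y|^2}{r^2}j(|y|)\,dy,\qquad L(r)=\int_{|y|\ge r}j(|y|)\,dy,\qquad \Psi=K+L,$$
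and we assume throughout:

\medskip
\noindent{\bf (A1)} $j>0$, and $j(r)\le Cj(r+1)$ for $r\ge1$.

\noindent{\bf (A2)} Either $\sigma=0$ and $\int j(|y|)dy=\infty$, or $\sigma>0$ and $\int_{|y|<1}|y|j(|y|)dy=\infty$.
\medskip

\noindent Condition (A1) holds if $\phi$ is a complete Bernstein function and $j\not\equiv0$ (see \cite{KSV}). For pure-jump processes, (A2) only excludes compound Poisson processes.

Let $D$ be a bounded open set, and let $h$ be positive and harmonic in $D$ and zero outside $D$ (see Section 2 for definitions). Let $\P^h_x$ be the $h$-transform of the killed process $X^D$, with lifetime $\zeta$, and put
$$\nu^x_h(E)=\P^h_x\big(\lim_{t\uparrow\zeta}X_t\text{ exists and belongs to }E\big),\qquad E\subset\partial D.$$
In the cases treated in the literature, this measure is equivalent to the Martin measure of $h$. The Stolz regions at $z\in\partial D$ are
$$\Gamma_\beta(z)=\{y\in D:|y-z|<\beta\,\delta_D(y)\},\qquad\beta>1.$$
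We say that \emph{the relative Fatou theorem holds in $D$} if the following is true for every such $h$, every $x\in D$ and every nonnegative $u$ that is harmonic in $D$: for $\nu_h^x$-a.e.\ $z$ and every $\beta$, the ratio $u(y)/h(y)$ has a finite limit as $\Gamma_\beta(z)\ni y\to z$. (Nothing is required if $z\notin\overline{\Gamma_\beta(z)}$.)

Here is our main result.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] The relative Fatou theorem holds in every bounded Lipschitz domain.
\item[\rm(b)] It holds in every bounded $\kappa$-fat open set, for every $\kappa$.
\item[\rm(c)] It holds in every bounded open set.
\item[\rm(d)] There is a constant $C$ such that
\begin{equation}\label{U}
j(r)\le C\,j(2r)\quad\text{and}\quad K(r)\le C\,L(r)\qquad\text{for }0<r\le1.
\end{equation}
\end{itemize}
\end{thm}

Recall that $D$ is $\kappa$-fat if $D\cap B(z,r)$ contains a ball of radius $\kappa r$ for all $z\in\partial D$ and all small $r$. Lipschitz domains have this property, so (c)$\Rightarrow$(b)$\Rightarrow$(a) is trivial. For a subordinate Brownian motion, the second inequality in \eqref{U} says that $\phi(a\lambda)\le Ca^{\delta}\phi(\lambda)$ for $a,\lambda\ge1$, with some $\delta<1$.

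The relative Fatou theorem for Brownian motion is due to Doob \cite{Do} in the ball and to Wu \cite{Wu} in Lipschitz domains. For stable processes it was proved by Bogdan and Dyda \cite{BD} in $C^{1,1}$ domains, by Michalik and Ryznar \cite{MR} in Lipschitz domains, and by Kim \cite{K} in $\kappa$-fat open sets. Kim and Lee \cite{KL} proved it in bounded $\kappa$-fat open sets when $\phi$ is a complete Bernstein function that varies regularly at infinity with index in $(0,1)$. Their paper is our starting point. Lee and Park \cite{LP} treated subordinate Brownian motions with Gaussian components in $C^{1,1}$ open sets.

Theorem \ref{main} contains the relative Fatou theorem of \cite{KL} and shows which of its hypotheses matter. Regular variation and fatness can be dropped. The index $0$ is allowed precisely when $j$ is doubling, and the index $1$ is never allowed. Moreover, the result of \cite{LP} does not extend to Lipschitz domains. We do not characterize the processes for which the theorem holds in all \emph{smooth} domains; by \cite{LP} that class is larger.

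The proofs in \cite{K,KL} rest on the fact that the conditioned process hits Whitney balls with probability bounded below. Hitting estimates of this kind degenerate for geometric stable processes (see \cite{Mi}). We show instead that the Martin kernel is comparable to a decreasing function of the distance to its pole, and then differentiate measures, in the spirit of \cite{Wu,MR}. The factorization of harmonic functions and the notion of accessibility that we use come from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, and the form of the Green function estimate from Hansen \cite{H}. The factorization was extended to other processes in \cite{KSV,BKuK,GK}, under assumptions stronger than \eqref{U}; see also \cite{RS}. For necessity we use two mechanisms that are known to destroy Harnack-type inequalities: narrow cones, in which jumps outrun diffusion (Chen and Wang \cite{CW}), and sudden drops of $j$ (\cite{GK,MM}).

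Section 2 collects tools that do not need \eqref{U}. Section 3 gives Green function estimates in arbitrary bounded open sets, and Section 4 proves (d)$\Rightarrow$(c). Section 5 proves (a)$\Rightarrow$(d) and ends with examples.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $X$, and in Sections 3 and 4 on $D$. We put $B_r=B(0,r)$, $\delta_D(x)={\rm dist}(x,D^c)$, $y=(y',y_d)$ and $\HH=\{y_d>0\}$.

\section{Preliminaries}

For an open set $U$, let $\tau_U$ be the exit time, $G_U$ the Green function (extended by zero), and
$$H_Uf(x)=\E_xf(X_{\tau_U}),\qquad P_U(x,w)=\int_UG_U(x,y)j(|y-w|)\,dy.$$
By the Ikeda--Watanabe formula, $H_Uf(x)\ge\int_{U^c}P_U(x,w)f(w)dw$ for $f\ge0$, with equality if $f=0$ near $\overline U$.

A Borel function $u:\R^d\to[0,\infty]$ is \emph{harmonic in $D$} if it is finite in $D$ and $u=H_Uu$ for all open $U\Subset D$. It is \emph{harmonic for $X^D$} if in addition $u=0$ on $D^c$. Since $j>0$, harmonic functions are integrable over $D$, and a nonzero harmonic function for $X^D$ is positive in $D$. For bounded $D$ we put
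$$s=G_D1=\E_\cdot\tau_D,\qquad b(w)=\int_DP_D(x,w)\,dx=\int_Ds(y)j(|y-w|)\,dy\quad(w\notin D).$$
A point $z\in\partial D$ is \emph{accessible} if $b(z)=\infty$.

The following facts are standard; see \cite{BGR,GK}. The function $\Psi$ is nonincreasing, $r^2\Psi(r)$ is nondecreasing, $r\Psi'(r)=-2K(r)$, $r^dj(r)\lesssim K(r)$, $\Phi(\xi)\asymp\Psi(1/|\xi|)$, and
$$\sup_y\E_y\tau_{B(x,r)}\asymp\E_x\tau_{B(x,r)}\asymp1/\Psi(r).$$
Let $U=D\cap B(x,r)$ and $y\in U\cap B(x,r/2)$. Dynkin's formula for a smooth cutoff function gives
\begin{equation}\label{exit}
\P_y(X_{\tau_U}\notin B(x,r))\lesssim\Psi(r)\,\E_y\tau_U .
\end{equation}
Hence, if $f\ge0$ vanishes on $B(x,r)\setminus D$,
\begin{equation}\label{basic}
H_Uf(y)\lesssim\E_y\tau_U\Big(\Psi(r)\sup_{B(x,2r)}f+\sup_{a\in B(x,r)}\int_{|v-x|\ge2r}f(v)j(|v-a|)\,dv\Big).
\end{equation}
In the integral, $|v-a|\ge|v-x|-r\ge|v-x|/2$. The constants do not depend on $D$.

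Fix $R_*>0$ and let $\widetilde X$ be $X$ killed at its first jump of length at least $2R_*$. On subsets of $B_{R_*}$ the two processes have the same Green functions. Now $\widetilde X$ is the unimodal process with L\'evy density $\widetilde j=j\1_{(0,2R_*)}$, killed at rate $L(2R_*)>0$. So its Green function $G(|x-y|)$ is integrable and radially nonincreasing, and
\begin{equation}\label{G}
G_U(x,y)\le G(|x-y|)\qquad\text{for }U\subset B_{R_*}.
\end{equation}

Let $V$ be the renewal function of the ladder height process of the last coordinate of $X$, with $V=0$ on $(-\infty,0]$. We use these facts (see \cite[Section 2]{BGR}): $V$ is increasing and subadditive; $V^2\asymp1/\Psi$; the function $y\mapsto V(y_d)$ is invariant under $H_U$ for bounded open $U\subset\HH$; and
\begin{equation}\label{slab}
G_\HH\1_{\{0<y_d<r\}}(x)\lesssim V(x_d\wedge r)\,V(r).
\end{equation}
Put $\ell(r)=\int_{|y|>r}V(|y|)j(|y|)\,dy$.

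\begin{lemma}\label{half}
We have $V(r)L(r)\le\ell(r)\lesssim1/V(r)$ and $\ell(0+)=\infty$. If $U=\HH\cap B_\rho$ and $y\in U\cap B_{\rho/2}$, then $\E_y\tau_U\asymp V(y_d)V(\rho)$. If $D\cap B(z,\rho)$ is a half-ball centered at $z$, then $z$ is accessible.
\end{lemma}

\pf The lower bound for $\ell$ is clear. Since $V\lesssim L^{-1/2}$, we have $\ell(r)\lesssim\int_r^\infty L^{-1/2}|dL|=2L(r)^{1/2}\lesssim1/V(r)$.

If $\sigma>0$, then $V(r)\asymp r$ near $0$, and $\ell(0+)=\infty$ by (A2). Let $\sigma=0$. For $|y|<r$ we have $|y|^2\lesssim V(|y|)\,r^2\Psi(r)^{1/2}$, so $K\lesssim\ell(0+)\Psi^{1/2}$. If $\ell(0+)$ were finite, then $\Psi\asymp L$ near $0$, because $\Psi(0+)=\infty$. This would give $\ell(0+)\gtrsim\int_0L^{-1/2}|dL|=\infty$, a contradiction.

The upper bound for $\E_y\tau_U$ follows from \eqref{slab}. Applying \eqref{basic} to $V(y_d)$ gives
$$V(y_d)\lesssim\E_y\tau_U\,\big(\Psi(\rho)V(2\rho)+\ell(\rho)\big)\lesssim\E_y\tau_U/V(\rho).$$
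Integrating this lower bound against $j$ over a cone proves the last assertion. \qed

\begin{lemma}\label{off}
If $D\subset B_{R_*}$ and $|x-y|\ge\eps$, then $G_D(x,y)\le C(\eps,R_*)\,s(x)s(y)$.
\end{lemma}

\pf Apply \eqref{basic} to $f=G_D(\cdot,y)$ with $r=\eps/10$. By \eqref{G} and $\int f=s(y)\lesssim1$, we get $G_D(x,y)\lesssim s(x)$ whenever $|x-y|\ge\eps/2$. By symmetry $G_D(x,y)\lesssim s(y)$ for such pairs. Insert this bound in \eqref{basic} once more. \qed

\begin{lemma}\label{pole}
Let $h$ be harmonic for $X^D$.
\begin{itemize}
\item[\rm(i)] If $h\le G_Dq<\infty$ for some $q\ge0$, then $h=0$.
\item[\rm(ii)] If $h\ne0$, and $h\le C_\eps s$ outside $B(z,\eps)$ for every $\eps>0$, then $\nu_h^x=\delta_z$ for all $x\in D$.
\end{itemize}
\end{lemma}

\pf Let $D_n\Subset D$ increase to $D$. Then $\tau_{D_n}\uparrow\tau_D$, so $H_{D_n}G_Dq\to0$. This proves (i). Under $\P_x^h$, the process $(s/h)(X_t)$ is a nonnegative supermartingale whose mean at time $\tau_{D_n}$ is $H_{D_n}s(x)/h(x)\to0$. Hence it tends to $0$ as $t\uparrow\zeta$. Since $s/h\ge1/C_\eps$ outside $B(z,\eps)$, (ii) follows. \qed

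Define $M_D(x,y)=G_D(x,y)/s(y)$ for $x,y\in D$, so that $\int M_D(x,y)dx=1$.

\begin{lemma}\label{exist}
Let $z$ be accessible and $D\ni y_k\to z$. Along a subsequence, $M_D(\cdot,y_k)$ converges pointwise and in $L^1$ to a function $h$ that is harmonic for $X^D$. It satisfies $\int h=1$, $h\le C(\eps,R_*)s$ outside $B(z,\eps)$, and $\nu_h^x=\delta_z$.
\end{lemma}

\pf Put $h_k=M_D(\cdot,y_k)$ and $D^\rho=D\setminus\overline{B(z,\rho)}$. Integrating $h_k\ge H_{D^\rho}h_k$ over $D^\rho$ gives
$$1\ge\int_{B(z,\rho)}h_k(v)\,dv\ \int\E_y\tau_{D^\rho}\,j(|y-z|+\rho)\,dy.$$
As $\rho\downarrow0$, $\tau_{D^\rho}\uparrow\tau_D$, so the last integral tends to $b(z)=\infty$. Together with Lemma \ref{off}, this shows that a subsequence of $(h_k)$ converges weakly in $L^1$.

For a ball $B\Subset D$, $x\in B$ and large $k$,
$$h_k(x)=\E_x[h_k(X_t);\,t<\tau_B]+\E_x[h_k(X_{\tau_B});\,\tau_B\le t].$$
The first term converges as $k\to\infty$, because $X_t$ has a density and the $h_k$ are uniformly bounded on $B$. The second is at most $C\P_x(\tau_B\le t)+Ct$, uniformly in $k$. So $h_k$ converges pointwise, and then in $L^1$. The identity $h_k=H_Uh_k$ passes to the limit: use bounded convergence away from $z$, and the Ikeda--Watanabe formula near $z$. Lemmas \ref{off} and \ref{pole} give the remaining assertions. \qed

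\section{Estimates of the Green function}

Fix a bounded open set $D\subset B_{R_*}$ and put $R_0=1+{\rm diam}\,D$. Each inequality in \eqref{U}, if true, extends to any bounded range of $r$ with a new constant. The first lemma uses only the second inequality.

\begin{lemma}\label{scal}
Suppose $K\lesssim L$ on $(0,1]$. There is $\alpha<2$ such that, for $0<r<R\le R_0$,
\begin{equation}\label{mono}
\frac{\Psi(r)}{\Psi(R)}\le\Big(\frac Rr\Big)^\alpha,\qquad\frac{j(R)}{\Psi(R)^2}\lesssim\frac{j(r)}{\Psi(r)^2}.
\end{equation}
Moreover, with $q_r(y)=j(r\vee|y|)$,
\begin{equation}\label{Gq}
\|G*q_r\|_\infty\lesssim j(r)/\Psi(r).
\end{equation}
\end{lemma}

\pf Let $\Psi\le C_1L$ on $(0,R_0]$. The first inequality follows from $-r\Psi'/\Psi=2K/\Psi\le2(1-1/C_1)$.

Put $m=\Psi(r)/\Psi(R)$. The second inequality is obvious if $m\le2C_1$. Otherwise choose $r_1\in(r,R)$ with $\Psi(r_1)=\Psi(r)/(2C_1)$. Then
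$$r_1^dj(r)\gtrsim L(r)-L(r_1)\ge\frac{\Psi(r)}{2C_1}\gtrsim mR^dj(R).$$
Also $(R/r_1)^d\ge(R/r_1)^2\ge m/(2C_1)$. Hence $j(r)\gtrsim m^2j(R)$.

The characteristic exponent of $\widetilde X$, killing rate included, is comparable to $1+\Phi(\xi)$. By \eqref{mono} it is at least $c\Psi(t)(1\wedge t|\xi|)^\alpha$ for $t\le R_0$. Since $\alpha<d$, Parseval's formula with a Gaussian function gives
$$\int_{B_t}G\lesssim\frac{t^d}{\Psi(t)}\int\frac{e^{-t^2|\xi|^2}}{(1\wedge t|\xi|)^\alpha}\,d\xi\lesssim\frac1{\Psi(t)}.$$
Therefore $\|G*\1_{B_t}\|_\infty\lesssim1/\Psi(t\wedge R_0)$ for all $t\le\infty$. For $0<a<j(r)$, the set $\{q_r>a\}$ is a ball of some radius $t\ge r$. By \eqref{mono}, $1/\Psi(t\wedge R_0)\lesssim(j(r)/a)^{1/2}/\Psi(r)$. Integrating in $a$ proves \eqref{Gq}. \qed

For the rest of this section assume \eqref{U}. For $r\le R_0$ put
$$T_r(x)=\E_x\tau_{D\cap B(x,r)},\qquad\Lambda_r^x(u)=\int u(v)\,j(r\vee|v-x|)\,dv.$$
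By \eqref{U} and (A1), $\Lambda_r^x(u)\asymp\Lambda_{r'}^{x'}(u)$ if $r\asymp r'$ and $|x-x'|\lesssim r$. By \eqref{exit} and the strong Markov property,
\begin{equation}\label{T}
T_r(x)\le T_R(x)\lesssim T_r(x)\,\Psi(r)/\Psi(R),\qquad r<R.
\end{equation}

\begin{lemma}\label{fact}
Let $x\in D$, $r\le R_0$, $U=D\cap B(x,r)$ and $c_0\ge0$. Suppose that $u\ge0$ vanishes on $B(x,r)\setminus D$ and that $u=H_Uu+c_0\E_\cdot\tau_U$ in $U$. Then
$$u(x)\asymp T_r(x)\big(c_0+\Lambda_r^x(u)\big).$$
\end{lemma}

\pf By truncating the values of $u$ on $U^c$ and using monotone convergence, we may assume that $u$ is bounded with bounded support. Put $A=c_0+\Lambda_r^x(u)$ and $S(t)=\sup_{B(x,t)}u$.

Let $y\in B(x,t)$ and $t+2\rho\le r$. Then $u(y)\le H_{B(y,\rho)}u(y)+c_0\E_y\tau_{B(y,\rho)}$. On leaving $B(y,\rho)$, the process lands outside $B(y,2\rho)$ with probability at least $L(3\rho)\E_y\tau_{B(y,\rho)}\ge c_1>0$. Since $j$ is doubling, there is $\gamma>0$ such that
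$$S(t)\le(1-c_1)S(t+2\rho)+C(r/\rho)^\gamma A/\Psi(r).$$
Choose $p<1$ with $(1-c_1)p^{-\gamma}<1$, and iterate from $t=r/2$ with $\rho_i=(1-p)p^ir/4$, $i\ge0$. This gives $S(r/2)\lesssim A/\Psi(r)$. The upper bound now follows from \eqref{basic} with radius $r/4$.

For $\eta<1/2$, the ball $B(x,\eta r)$ contributes at most $C\eta^dr^dj(r)A/\Psi(r)$ to $A$. Fix $\eta$ so that this is at most $A/2$. The Ikeda--Watanabe formula for $D\cap B(x,\eta r/2)$ then gives $u(x)\gtrsim T_{\eta r/2}(x)A$, and \eqref{T} finishes the proof. \qed

In particular, if $u\ge0$ is harmonic in a ball $B(x,3r)\subset D$, then $u\asymp\Lambda_r^x(u)/\Psi(r)$ on $B(x,r)$. So the Harnack inequality holds. Define
$$b_r(a)=1+\Lambda_r^a(s),\qquad\theta(a,r)=j(r)/b_r(a)^2\qquad(r\le R_0),$$
and $\theta(a,r)=\theta(a,R_0)$ for $r>R_0$. Clearly
\begin{equation}\label{slow}
\theta(a,r)\le j(r\wedge R_0),\qquad\theta(a,r)\asymp\theta(a',r')\quad\text{if }r\asymp r',\ |a-a'|\lesssim r.
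\end{equation}

\begin{prop}\label{green}
For $x,y\in D$, $w\notin D$, $z\in\partial D$, $a\in\overline D$ and $r<R$,
\begin{align}
\theta(a,R)&\lesssim\theta(a,r),\label{dec}\\
G_D(x,y)&\asymp s(x)s(y)\,\theta(x,|x-y|),\label{GD}\\
P_D(x,w)&\lesssim s(x)\,\theta(x,|x-w|)\,b(w),\qquad P_D(x,z)\gtrsim s(x)\,\theta(x,|x-z|).\label{PD}
\end{align}
\end{prop}

\pf Lemma \ref{fact} with $u=s$ gives $T_r(x)\asymp s(x)/b_r(x)$. Hence, for $r<R\le R_0$,
$$\frac{\theta(x,R)}{\theta(x,r)}\asymp\frac{j(R)T_R(x)^2}{j(r)T_r(x)^2}\lesssim1$$
by \eqref{T} and \eqref{mono}. By \eqref{slow} this extends to centers in $\overline D$.

Let $q=q_r(\cdot-x)$. By \eqref{exit}, \eqref{G} and \eqref{Gq},
$$j(r)T_r(x)\le G_Dq(x)\lesssim j(r)T_r(x)+\Psi(r)T_r(x)\|G_Dq\|_\infty\lesssim j(r)T_r(x).$$
Thus
\begin{equation}\label{Gq2}
G_Dq(x)\asymp s(x)\,\theta(x,r)\,b_r(x).
\end{equation}
Take $r=|x-y|$ and apply Lemma \ref{fact} to $G_D(x,\cdot)$ at $y$, with radius $r/2$. We get $G_D(x,y)\asymp T_r(y)\,G_Dq(x)$. Since $T_r(y)\asymp s(y)/b_r(x)$, \eqref{GD} follows.

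Now let $r=|x-w|\le R_0$. We have $j(|y-w|)\gtrsim q(y)$ for all $y$, so \eqref{Gq2} gives the lower bound in \eqref{PD}. For the upper bound, split the integral defining $P_D(x,w)$.
\begin{itemize}
\item On $B(w,r/2)$, \eqref{GD} gives at most $Cs(x)\theta(x,r)b(w)$.
\item Elsewhere $j(|y-w|)\lesssim q(y)$. We use \eqref{Gq2} and $b_r(x)\asymp b_r(w)\le1+b(w)\lesssim b(w)$.
\end{itemize}
If $|x-w|>R_0$, then $j(|y-w|)$ is comparable to a constant for $y\in D$, by (A1). So $P_D(x,w)\asymp s(x)b(w)$, while $\theta(x,R_0)\asymp1$. \qed

\section{Relative Fatou theorem}

In this section we assume \eqref{U}, and $D$ is any bounded open set. Let $\partial_aD$ be the set of its accessible boundary points.

The process $X^D$ is transient, symmetric and strong Feller. So the Martin boundary theory of Kunita and Watanabe \cite{KW} applies, with Lebesgue measure on $D$ as reference measure. It provides a metrizable compactification of $D$, a Borel subset $\Delta$ of its boundary, and distinct functions $M_D(\cdot,\xi)$, $\xi\in\Delta$, with the following properties.
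\begin{itemize}
\item Each $M_D(\cdot,\xi)$ is a minimal harmonic function for $X^D$ with integral $1$, and $M_D(x,y)dx\to M_D(x,\xi)dx$ vaguely in $D$ as $y\to\xi$.
\item Every integrable nonnegative harmonic function for $X^D$ equals $\int_\Delta M_D(\cdot,\xi)\nu(d\xi)$ for a unique finite measure $\nu$, called its Martin measure.
\end{itemize}

\begin{prop}\label{martin}
The set $\Delta$ can be identified with $\partial_aD$, and
\begin{equation}\label{MD}
M_D(x,z)\asymp s(x)\,\theta(x,|x-z|),\qquad x\in D,\ z\in\partial_aD.
\end{equation}
If $h>0$ has Martin measure $\nu$, then $\nu_h^x(dz)=M_D(x,z)\nu(dz)/h(x)$.
\end{prop}

\pf Let $y_k\to\xi\in\Delta$, and let $z\in\partial D$ be a Euclidean limit point of $(y_k)$. By the Harnack inequality, $M_D(x,\xi)$ and $M_D(x,y_k)$, for $y_k$ near $z$, are comparable to their averages over $B(x,\delta_D(x)/4)$. So \eqref{GD} gives $M_D(x,\xi)\asymp s(x)\theta(x,|x-z|)$. In particular $M_D(\cdot,\xi)\le C_\eps s$ outside $B(z,\eps)$.

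By Lemma \ref{pole}(ii), the $M_D(\cdot,\xi)$-process converges to $z$. Hence $z=\pi(\xi)$ depends only on $\xi$, and a diagonal argument shows that $\pi$ is continuous. If $\pi(\xi)=\pi(\xi')$, the two kernels are comparable, so $\xi=\xi'$ by minimality.

If $b(z)<\infty$, then \eqref{PD} bounds $M_D(\cdot,\xi)$ by a multiple of the finite potential $P_D(\cdot,z)$. This contradicts Lemma \ref{pole}(i), so $\pi(\Delta)\subset\partial_aD$. The formula for $\nu_h^x$ follows by integration over $\xi$. Combined with Lemma \ref{exist}, it shows that $\pi(\Delta)=\partial_aD$. \qed

Let $u\ge0$ be harmonic in $D$, and let $D_n\Subset D$ increase to $D$. Split $u=H_{D_n}u$ according to whether $X_{\tau_{D_n}}\in D$, and let $n\to\infty$. We obtain
\begin{equation}\label{riesz}
u(x)=\int_{D^c}P_D(x,w)u(w)\,dw+\int_{\partial_aD}M_D(x,z)\,\mu_u(dz),\qquad x\in D,
\end{equation}
where the last term is the decreasing limit of $H_{D_n}(u\1_D)$, which is harmonic for $X^D$.

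\begin{thm}\label{fatou}
Let $h>0$ be harmonic for $X^D$ with Martin measure $\nu$, and let $u\ge0$ be harmonic in $D$. Let $f$ be the density of the absolutely continuous part of $\mu_u$ with respect to $\nu$. Then, for $\nu$-a.e.\ $z$ and every $\beta>1$,
$$\frac{u(x)}{h(x)}\to f(z)\qquad\text{as }\Gamma_\beta(z)\ni x\to z.$$
\end{thm}

\pf Put $\theta_z(\rho)=\sup_{r>\rho}\theta(z,r)$ for $\rho\ge0$. This function is nonincreasing, and $\theta_z(\rho)\asymp\theta(z,\rho)$ for $\rho>0$ by \eqref{slow} and \eqref{dec}. We first claim that
\begin{equation}\label{W}
W(z):=\int\theta_z(|z-w|)\,\nu(dw)=\infty\qquad\text{for $\nu$-a.e. }z.
\end{equation}
Otherwise $W$ is bounded on a compact set $E$ with $\nu(E)>0$. Given $x\in D$, let $z$ be a point of $E$ nearest to $x$. For $w\in E$ we have $|x-w|\ge|x-z|\vee\frac12|z-w|$, so $\theta(x,|x-w|)\lesssim\theta_z(|z-w|)$. By \eqref{MD}, the nonzero harmonic function $\int_EM_D(\cdot,w)\nu(dw)$ is then at most $Cs$. This contradicts Lemma \ref{pole}(i) and proves \eqref{W}.

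Integrating \eqref{riesz} over $D$ shows that $u(w)b(w)\1_{D^c}(w)dw$ is a finite measure. It is therefore carried by $\{b<\infty\}$, which is $\nu$-null. Let $\mu^s$ be the sum of this measure and the $\nu$-singular part of $\mu_u$, and put $\lambda_z=|f-f(z)|\nu+\mu^s$. By the Besicovitch differentiation theorem \cite[Chapter 2]{Ma},
\begin{equation}\label{bes}
\lim_{\rho\downarrow0}\lambda_z(B(z,\rho))/\nu(B(z,\rho))=0\qquad\text{for $\nu$-a.e. }z.
\end{equation}

Fix $z$ satisfying \eqref{W} and \eqref{bes}, and let $x\in\Gamma_\beta(z)$. For $w\notin D$ we have $|x-w|\ge|x-z|/\beta$, and so $|x-w|\asymp|x-z|\vee|z-w|$. Put $k_x(w)=\theta_z(|x-z|\vee|z-w|)$. By \eqref{PD}, \eqref{MD} and \eqref{riesz},
$$h(x)\asymp s(x)\int k_x\,d\nu,\qquad|u(x)-f(z)h(x)|\lesssim s(x)\int k_x\,d\lambda_z,$$
with constants depending on $\beta$. Given $\eps>0$, choose $\rho_0$ so that the ratio in \eqref{bes} is at most $\eps$ for $\rho\le2\rho_0$. The superlevel sets of $k_x$ are balls centered at $z$, of radius at most $\rho_0$ for levels above $\theta_z(\rho_0)$. Hence
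$$\int k_x\,d\lambda_z\le\eps\int k_x\,d\nu+\theta_z(\rho_0)\lambda_z(\R^d).$$
As $x\to z$, $\int k_xd\nu\to W(z)=\infty$. So $\limsup|u(x)/h(x)-f(z)|\lesssim\eps$, and $\eps$ is arbitrary. \qed

This proves (d)$\Rightarrow$(c) in Theorem \ref{main}.

\section{Counterexamples in Lipschitz domains}

We now drop \eqref{U} and show that each of its two inequalities is necessary for (a).

Suppose first that $K/L$ is unbounded. Then there are long ranges of scales on which $X$ behaves like Brownian motion with rare jumps. At these scales we make $D$ a narrow funnel. The conditioned process crosses the funnel in one jump and rarely visits its middle, where we place the poles of $u$.

\begin{prop}\label{funnel}
Suppose $\sup_{r\le1}K(r)/L(r)=\infty$. There are a bounded Lipschitz domain $D$ with $0\in\partial D$, a number $\beta>1$, and positive functions $u,h$, both harmonic for $X^D$, such that $\nu_h^x=\delta_0$ and
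$$\limsup_{\Gamma_\beta(0)\ni y\to0}u(y)/h(y)=\infty.$$
\end{prop}

\pf \emph{Step 1: the scales.} For small $\eps>0$, let $t$ be the largest number in $(0,1]$ with $L(t)=\eps\Psi(t)$. Put
$$m=\eps^{-1/5},\qquad S=m^{1/2}t,\qquad R=mt.$$
From $L(1)\le L(t)\le\eps\Psi(1)t^{-2}$ we get $t\lesssim\eps^{1/2}$, so $R\to0$ as $\eps\to0$. For $r\ge t$ we have $K(t)t^2/r^2\le\Psi(r)\le K(t)t^2/r^2+L(t)$. Since $\eps m^2\le1$, this gives
\begin{equation}\label{gauss}
\tfrac12\Psi(t)\,t^2/r^2\le\Psi(r)\le2\Psi(t)\,t^2/r^2,\qquad t\le r\le R.
\end{equation}
By the maximality of $t$, $L(8R)\ge\eps\Psi(8R)\ge L(t)/(8m)^2$. Therefore
\begin{equation}\label{ell}
\ell(t)\le\ell(8R)+V(8R)L(t)\lesssim m^2\ell(8R).
\end{equation}

\emph{Step 2: the domain.} Let $N\ge4d$ be a constant depending only on $X$, to be fixed in Step 3. We choose $\eps_n\downarrow0$ inductively, with corresponding $t_n,m_n,S_n,R_n$. We put $t_0=1/2$ and require $R_n<t_{n-1}/100$; further smallness conditions appear below. Define
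$$F_n(y')=\big(\min\{N(|y'|_\infty-t_n),\ 2R_n-N|y'|_\infty\}\big)_+,\qquad D=\Big\{y\in B_1:y_d>\sum_nF_n(y')\Big\}.$$
The $F_n$ are $N$-Lipschitz with disjoint supports, so $D\subset\HH$ is a bounded Lipschitz domain and $0\in\partial D$. By \eqref{slab}, $s(y)\lesssim V(|y|)$. The constants implied by $\lesssim$ below depend neither on $n$ nor on the sequence $(\eps_n)$.

The domain contains the half-ball $\{y_d>R_n\}\cap B(R_ne_d,t_{n-1}/2)$. By Lemma \ref{half},
$$s(v)\gtrsim c_nV(|v|)\qquad\text{if }v_d\ge|v|/2,\ \ 4R_n\le|v|\le t_{n-1}/8,$$
where $c_n=V(t_{n-1})$ does not depend on $\eps_n$. Since $\ell(0+)=\infty$, for small $\eps_n$ we get
\begin{equation}\label{low}
\int_{|v|>2t_n}s(v)j(2|v|)\,dv\gtrsim c_n\big(\ell(8R_n)-\ell(t_{n-1}/4)\big)\gtrsim c_n\ell(8R_n).
\end{equation}
We require $c_n\ell(8R_n)\ge n$. Then $0$ is accessible. Let $h=\lim M_D(\cdot,y_k)$, with $y_k\to0$, be given by Lemma \ref{exist}. From now on we fix $n$ and drop it from $\eps_n,t_n,m_n,S_n,R_n$.

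\emph{Step 3: decay in the funnel.} For $Nt\le r\le R/N$, the set $D\cap B_r$ lies in the slab $\{|y_1|<2r/N\}$. By \eqref{slab} and \eqref{gauss},
$$\E_y\tau_{D\cap B_r}\le\frac{C}{N^2\Psi(r)},$$
with $C$ independent of $N$. Let $r_1\le R/N$ and $U=D\cap B_{r_1}$. Let $g\ge0$ be bounded, zero on $D^c$, and such that $g=H_Ug+c_0\E_\cdot\tau_U$ in $U$. Put
$$a(r)=\sup_{B_r}g,\qquad I=c_0+\int_{|v|\ge2t}g(v)j(|v|/2)\,dv.$$
By \eqref{basic}, $a(r/2)\le C'N^{-2}\big(a(2r)+I/\Psi(r)\big)$ for $Nt\le r\le r_1$. We fix $N$ so that $C'N^{-2}\le4^{-12}$. Iterating, and using $\Psi(4r)\ge\Psi(r)/16$, we obtain
\begin{equation}\label{decay}
a(r/2)\lesssim(r/r_1)^{12}a(2r_1)+I/\Psi(r),\qquad Nt\le r\le r_1.
\end{equation}
For $g=s$ we have $I\lesssim\ell(t)$. Take $r=8S$ and $r_1=R/N$. Since
$$m^{-6}V(R)\Psi(S)\lesssim m^{-5}V(t)\Psi(t)=V(t)L(t)\le\ell(t),$$
we find
\begin{equation}\label{sbound}
\sup_{B_{4S}}s\lesssim\ell(t)/\Psi(S).
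\end{equation}

\emph{Step 4: a pole on the wall of the funnel.} Let $w=(t+S/N)e_1+Se_d$ and $\rho=S/(4N)$. Then $w\in\partial D$, and $D\cap B(w,2\rho)$ is a half-ball. Put $U=D\cap B(w,\rho)$. Let $Q$ be the set of points of $U$ at distance more than $\eta\rho$ from its flat face.

Start the process at $y\in U\cap B(w,\rho/2)$. By \eqref{slab}, the mean time it spends in $U\setminus Q$ before $\tau_U$ is at most $CV(\delta_D(y))V(\eta\rho)$. By \eqref{gauss}, $V(\eta\rho)\lesssim\eta V(\rho)$ once $\eps$ is so small that $\eta\rho\ge t$. In view of Lemma \ref{half}, we can therefore fix $\eta$, independent of $n$, such that
$$G_D\1_Q(y)\ge\tfrac12\E_y\tau_U.$$
Note that $Q\subset\Gamma_\beta(0)\cap(B_{2S}\setminus B_{S/2})$ with $\beta=8N/\eta$. On the other hand, \eqref{basic} and \eqref{sbound} give
$$s(y)\lesssim\E_y\tau_U\Big(1+\Psi(S)\sup_{B_{4S}}s+\ell(S)\Big)\lesssim\ell(t)\,\E_y\tau_U.$$
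The point $w$ is accessible by Lemma \ref{half}. Let $u_n$ be a function given by Lemma \ref{exist} at $w$. Since $\int_QM_D(x,y)dx=G_D\1_Q(y)/s(y)$, we conclude that
\begin{equation}\label{un}
\int_Qu_n\gtrsim1/\ell(t).
\end{equation}

\emph{Step 5: $h$ is small on $Q$.} Let $g=G_D\1_Q$. By \eqref{slab}, $\|g\|_\infty\lesssim1/\Psi(S)$. Apply \eqref{decay} with $c_0=0$, $r=8Nt$ and $r_1=S/4$. Here $I\lesssim L(t)/\Psi(S)$, so
$$\sup_{B_{4t}}g\lesssim(m^{-6}+\eps)/\Psi(S)\lesssim\eps/\Psi(S).$$
For $y\in D\cap B_t$, \eqref{basic} and \eqref{gauss} now give
$$g(y)\lesssim\E_y\tau_{D\cap B_{2t}}\,\eps\Psi(t)/\Psi(S)\lesssim\eps m\,\E_y\tau_{D\cap B_{2t}}.$$
The Ikeda--Watanabe formula and \eqref{low} give $s(y)\gtrsim c_n\ell(8R)\,\E_y\tau_{D\cap B_{2t}}$. Thus
$$\int_Qh=\lim_k\frac{g(y_k)}{s(y_k)}\lesssim\frac{\eps m}{c_n\ell(8R)}.$$
Combining this with \eqref{un} and \eqref{ell}, we find $x_n\in Q$ with
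$$u_n(x_n)/h(x_n)\gtrsim c_n/(\eps m^3)=c_n\eps_n^{-2/5}.$$
Our last requirement is $c_n\eps_n^{-2/5}\ge4^n$. The sum $u=\sum_n2^{-n}u_n$ is finite in $D$ by the uniform bound in Lemma \ref{exist}, so it is harmonic for $X^D$. Finally $x_n\to0$ within $\Gamma_\beta(0)$, and $u(x_n)/h(x_n)\to\infty$. \qed

For the doubling property, a single convex domain suffices.

\begin{prop}\label{halfball}
Suppose that $K\lesssim L$ on $(0,1]$ and that the relative Fatou theorem holds in $D=\HH\cap B_1$. Then $j(r)\lesssim j(2r)$ on $(0,1]$.
\end{prop}

\pf Take $R_*=2$ in the definition of $G$. Let $h=\lim M_D(\cdot,y_k)$, with $y_k\to0$, be given by Lemma \ref{exist}. For small $t>0$ put
$$x_t=20te_1+te_d\in\Gamma_{30}(0),\qquad w_t=20te_1-te_d.$$

\emph{Step 1: $h(x_t)\lesssim G(16t)/V(t)$.} Let $\widetilde q=\widetilde j(t\vee|\cdot|)$. The convolution $G*\widetilde q$ is radially nonincreasing. Take $z$ with $|z|=18t$. Since $G$ is excessive for $\widetilde X$, the Ikeda--Watanabe formula for $B(z,t)$, restricted to jumps landing outside $B(z,2t)$, gives
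$$G(18t)\gtrsim\frac1{\Psi(t)}\Big((G*\widetilde q)(19t)-j(t)|B_{2t}|\,G(16t)\Big).$$
Hence $(G*\widetilde q)(19t)\lesssim\Psi(t)G(16t)$. Apply \eqref{basic} to $G_D(\cdot,x_t)$ in $D\cap B_t$. Using \eqref{G} and Lemma \ref{half}, we get for $y\in D\cap B_{t/2}$
$$G_D(y,x_t)\lesssim V(y_d)V(t)\Psi(t)G(16t)\lesssim s(y)\,G(16t)/V(t).$$
Now let $y=y_k\to0$.

\emph{Step 2: $G$ is doubling near $0$.} Let $U_t=B_2\cap\{y_d>-6t\}$ and $u_t=G_{U_t}(\cdot,w_t)/V(t)$. This function is nonnegative and harmonic in $D$. By \eqref{slab}, $\E_{w_t}\tau_{U_t}\lesssim V(t)$. So Lemma \ref{off}, applied in $U_t$, shows that $\sup_tu_t(x)<\infty$ for each $x\in D$.

Suppose that $u_{t_n}(x_{t_n})\ge4^nh(x_{t_n})$ for some $t_n\to0$. Then $u=\sum2^{-n}u_{t_n}$ is harmonic in $D$, and $u/h$ has no finite limit along $\Gamma_{30}(0)$. This is impossible, because $\nu_h^x=\delta_0$. Therefore $u_t(x_t)\lesssim h(x_t)$ for small $t$.

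Since $B(w_t,5t)\subset U_t$, Hunt's formula for $\widetilde X$ gives $G_{U_t}(x_t,w_t)\ge G(2t)-G(5t)$. With Step 1 we obtain $G(2t)\lesssim G(5t)$. Thus $G(r/2)\lesssim G(r)$ for small $r$.

\emph{Step 3: $j$ is doubling near $0$.} Let $|z|=r$ and stop $\widetilde X$ when it leaves $B(z,r/4)$. It lands in $B(z,r/2)$ with probability at most $CK(r)/\Psi(r)$. This follows from Dynkin's formula for a smooth function $\varphi\ge0$ supported in $B(z,r)$, with $\varphi(z)=0$ and $\varphi=1$ on $\{r/4\le|v-z|\le r/2\}$; its generator is bounded above by $CK(r)$. The other landing points are handled by \eqref{Gq}. Since $G$ is harmonic for $\widetilde X$ away from $0$,
$$G(r)\lesssim\frac{K(r)}{\Psi(r)}\,G(r/2)+\frac{j(r/4)}{\Psi(r)^2}.$$
By Step 2 there is $\eps_0>0$ such that, for small $r$,
\begin{equation}\label{dich}
K(r)\le\eps_0\Psi(r)\quad\Longrightarrow\quad G(r)\lesssim j(r/4)/\Psi(r)^2.
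\end{equation}
Counting direct jumps between two balls of radius $t/3$ whose centers are at distance $t$ gives $G(t)\gtrsim j(2t)/\Psi(t)^2$.

With $\alpha$ from Lemma \ref{scal}, fix $N\ge16$ such that $(4/N)^2\le\frac12\eps_0(4/N)^\alpha$, and put $r=Nt$. If $K(r)\le\eps_0\Psi(r)$, then Step 2 and \eqref{dich} give
$$j(2t)\lesssim\Psi(t)^2G(t)\lesssim\Psi(r)^2G(r)\lesssim j(4t).$$
Otherwise, by \eqref{mono},
$$\eps_0(4/N)^\alpha\Psi(4t)\le\eps_0\Psi(r)<K(r)\le(4/N)^2\Psi(4t)+|B_r|\,j(4t).$$
Hence $t^dj(4t)\gtrsim\Psi(4t)\gtrsim t^dj(2t)$. In both cases $j(2t)\lesssim j(4t)$ for small $t$. As $j$ is positive and monotone, the proposition follows. \qed

\noindent{\bf Proof of Theorem \ref{main}.} Proposition \ref{martin} and Theorem \ref{fatou} give (d)$\Rightarrow$(c), and (c)$\Rightarrow$(b)$\Rightarrow$(a) is trivial. If (a) holds, then $K\lesssim L$ on $(0,1]$ by Proposition \ref{funnel}, and then $j$ is doubling by Proposition \ref{halfball}. \qed

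We close with examples. In each of them $\phi$ is a complete Bernstein function. Recall that $\Psi(r)\asymp\phi(r^{-2})$. The condition $K\lesssim L$ is equivalent to $\Psi(r)\le Ca^\alpha\Psi(ar)$ for $a\ge1$, $ar\le1$, with some $\alpha<2$. One direction is \eqref{mono}. The other follows from $\Psi(ar)\le a^{-2}K(r)+L(r)$ with $a$ large.

\begin{enumerate}
\item If $\phi$ varies regularly at infinity with index in $(0,1)$, then $j(r)\asymp r^{-d}\phi(r^{-2})$ near $0$ (see \cite{KL}), and \eqref{U} holds. If the index is $1$, then $K/L$ is unbounded. Thus the relative Fatou theorem fails in some Lipschitz domain for the pure-jump process with $\phi(\lambda)=\lambda/\log(1+\sqrt\lambda)$.

\item For $\phi(\lambda)=\log(1+\lambda^{\alpha/2})$, $0<\alpha\le2$, we have $j(r)\asymp r^{-d}$ near $0$ by \cite{SSV}. So the theorem holds for geometric stable processes in every bounded open set.

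\item Let $\phi(\lambda)=\sum_{n\ge1}\lambda/(\lambda+a_n)$ with $a_n=2^{2^n}$. Then $\phi(\lambda)\asymp\log\log\lambda$ at infinity, so $K\lesssim L$. Here $j=\sum_na_ng_n$, where $g_n$ is the kernel of $(a_n-\Delta)^{-1}$. At $r_n=na_n^{-1/2}$ and at $2r_n$ the $n$-th term dominates, so $j(2r_n)/j(r_n)\to0$. The theorem fails in the half-ball.

\item For $\phi(\lambda)=\lambda+\lambda^{\alpha/2}$, $1\le\alpha<2$, Proposition \ref{funnel} applies. The theorem fails in some Lipschitz domain, even for pairs of functions that both vanish outside the domain.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BD} K. Bogdan and B. Dyda, Relative Fatou theorem for harmonic functions of rotation invariant stable processes in smooth domains. {\it Studia Math.} 157 (2003).
\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes. {\it Probab. Theory Related Fields} 162 (2015).
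\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. {\it Probab. Theory Related Fields} 140 (2008).
\bibitem{BKuK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{CW} Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for non-local operators on metric measure spaces. Preprint.
\bibitem{Do} J. L. Doob, A relativized Fatou theorem. {\it Proc. Nat. Acad. Sci. U.S.A.} 45 (1959).
\bibitem{GK} T. Grzywny and M. Kwa\'snicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes. {\it Stochastic Process. Appl.} 128 (2018).
\bibitem{H} W. Hansen, Uniform boundary Harnack principle and generalized triangle property. {\it J. Funct. Anal.} 226 (2005).
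\bibitem{K} P. Kim, Relative Fatou's theorem for $(-\Delta)^{\alpha/2}$-harmonic functions in bounded $\kappa$-fat open sets. {\it J. Funct. Anal.} 234 (2006).
\bibitem{KL} P. Kim and Y. Lee, Oscillation of harmonic functions for subordinate Brownian motion and its applications. arXiv:1208.5196.
\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v cek, Uniform boundary Harnack principle for rotationally symmetric L\'evy processes in general open sets. {\it Sci. China Math.} 55 (2012).
\bibitem{KW} H. Kunita and T. Watanabe, Markov processes and Martin boundaries I. {\it Illinois J. Math.} 9 (1965).
\bibitem{LP} Y. Lee and H. Park, Fatou and relative Fatou theorem for subordinate Brownian motions with Gaussian components on smooth domains. arXiv:1405.3298.
\bibitem{MM} J. Malmquist and M. Murugan, Counterexamples to elliptic Harnack inequality for isotropic unimodal L\'evy processes. arXiv:2209.09778.
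\bibitem{Ma} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem{MR} K. Michalik and M. Ryznar, Relative Fatou theorem for $\alpha$-harmonic functions in Lipschitz domains. {\it Illinois J. Math.} 48 (2004).
\bibitem{Mi} A. Mimica, On harmonic functions of symmetric L\'evy processes. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).
\bibitem{RS} X. Ros-Oton and J. Serra, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form. {\it Potential Anal.} 51 (2019).
\bibitem{SSV} H. \v Siki\'c, R. Song and Z. Vondra\v cek, Potential theory of geometric stable processes. {\it Probab. Theory Related Fields} 135 (2006).
\bibitem{Wu} J.-M. Wu, Comparisons of kernel functions, boundary Harnack principle and relative Fatou theorem on Lipschitz domains. {\it Ann. Inst. Fourier} 28 (1978).
\end{thebibliography}

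\end{document}
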